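\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A closed-form prior and a short proof of the Dutch-book theorem for misspecification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Catonini and Lanzani show that three properties of an agent's beliefs are
equivalent: their generalized odds ratios agree, they are Bayesian updates of a
lexicographic prior under the true likelihoods, and they admit no Dutch book in
expectation. We give a short proof of the full theorem. The main step is a
formula for the prior. The level of a state is determined by the number of
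states against which it has finite odds, and its weight is the sum of those
odds. When the odds disagree, a telescoping sum yields a Dutch book. The proof
uses no induction on levels, no decomposition of graphs or cycles, and no
separation theorem.
\end{abstract}

\section{Introduction}

An agent who applies Bayes rule with the wrong likelihoods holds a well-defined
probability after every observation, and yet he may be exploitable. When can a
bookmaker offer him acceptable bets whose objective expected payoff is never
positive and is negative in some state? The main theorem of Catonini and Lanzani
(2022, Theorem 2; henceforth CL) gives two answers. He is safe exactly when his
beliefs come from a lexicographic prior and the true likelihoods (\emph{complete
consistency}). He is also safe exactly when all chains of likelihood-adjusted
odds that connect the same two states have the same product (\emph{complete
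coherence}).

The difficulty in this theorem comes from zero probabilities. Some odds are zero
or infinite, others are undefined, and one must find both the levels of the
prior and the weights within each level. CL remove the levels one at a time and
show by a cycle argument that no state is left over. They then split each level
into connected components, propagate weights from a base state in each, and
check the supports and the ratios of the resulting posteriors.

We replace this construction with a formula. Let $R(s)$ consist of $s$ and the
states against which $s$ has finite odds, direct or chained, and call these odds
$O(s,t)$. Then
\begin{equation*}
\text{rank of }s=|R(s)|,\qquad \text{weight of }s=\sum_{t\in R(s)}O(s,t).
\end{equation*}
States of lower rank come earlier in the prior. A single observation verifies
both parts of the formula: if $u$ is believed in a contingency where $s$ is
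possible, then every chain starting at $u$ can be started at $s$ instead. So $s$
has at least the rank of $u$, and if the ranks are equal, the two sums are
proportional term by term.

The other two implications rest on the same ideas as in CL, but need less work.
To show that a consistent agent is safe, we look at one level of the prior
instead of inducting on all of them. To exploit an incoherent agent, we write
the bets so that their objective payoffs telescope. This works for any closed
chain, and so it dispenses with CL's reduction to a chain of distinct states
(their Lemma 1) and with the recursive computation in the proof of their
Proposition 1. The robustness statement of that proposition follows by
rescaling the same bets. CL's separate theorem on deterministic Dutch books is
neither used nor reproved here.

\paragraph{Related literature}

The theorem and its definitions are due to CL, and theirs is the only proof of
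the three-way equivalence that we know. Freedman and Purves (1969) gave an
earlier Dutch-book argument, in expected terms, for updating a single prior. For
conditional probability assessments, Coletti and Scozzafava (2002) obtain a
layered prior by solving a sequence of linear systems, one for each layer.

Cycle conditions on odds go back at least to Cs\'{a}sz\'{a}r (1955). They appear
in Siniscalchi (2020) for beliefs in dynamic games, in Rodrigues-Neto (2009) for
common priors, and in Slavkovic and Sullivant (2006) for compatible conditional
distributions. For the last problem, Emerson (2026, Lemma 1) handles zeros
through the strongly connected components of a directed graph, building a joint
distribution from a base point in each component. Obtaining lexicographic levels
from a preorder is also familiar; see Halpern (2010).

Our formula combines two old devices. Counting the elements below a point is the
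textbook way to assign numbers to a finite preorder, and row sums recover the
weights behind a positive, consistent matrix of pairwise comparisons (see Saaty,
1977). The contribution here is that the two together handle zero, infinite and
missing odds at once, with no components to identify and no base states to
choose. The telescoping bets follow the usual arbitrage around a cycle of
exchange rates. None of these earlier results is needed for the proof.

\section{Framework}

We work in CL's model. The set $\cS$ of \emph{states} is finite. The agent may
pass through \emph{contingencies} $h\in\cH$, which are the nodes of a collection
of trees, and each state determines a probability distribution over the paths
from roots to leaves. We write $p(h|s)$ for the probability that the path visits
$h$ in state $s$. The set
\begin{equation*}
S(h)=\{s\in\cS:p(h|s)>0\}
\end{equation*}
is nonempty for every $h$. Only the numbers $p(h|s)$ enter the
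argument.\footnote{The set $\cH$ may be infinite, provided the sums in
(\ref{eq:G}) below are required to converge absolutely. The Dutch books we
construct involve finitely many contingencies.}

\begin{example}
For illustration we borrow the likelihoods of CL's Monty Hall application. A
prize is behind door $A$, $B$ or $C$, and the agent sees one empty door opened.
Thus $\cH=\{a,b,c\}$, with
\begin{equation*}
\begin{array}{c|ccc}
p(h|s) & a & b & c\\ \hline
A & 0 & 1/3 & 2/3\\
B & 2/3 & 0 & 1/3\\
C & 1/3 & 2/3 & 0
\end{array}
\end{equation*}
Each contingency leaves two states possible.\hfill$\triangle$
\end{example}

\section{Belief systems}

A \textbf{belief system} $\mu$ assigns to each $h\in\cH$ a probability
$\mu(\cdot|h)$ on $\cS$ that is concentrated on $S(h)$. A \textbf{lexicographic
conditional probability system} (LCPS; Blume et al., 1991) is a finite sequence
$(\mu^1,\mu^2,\dots)$ of probabilities on $\cS$ whose supports partition $\cS$.

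\begin{definition}
The belief system $\mu$ is \textbf{completely consistent} if some LCPS has the
following property. For every $h$, if $\mu^m$ is its first measure with
$\mu^m(S(h))>0$, then $\mu(\cdot|h)$ is the Bayesian update of $\mu^m$ under
$p$. That is, for some $c_h>0$,
\begin{equation}
p(h|s)\,\mu^m(s)=c_h\,\mu(s|h)\qquad\forall s\in\cS. \label{eq:bayes}
\end{equation}
\end{definition}

For $s\in S(h)$, put $q_h(s)=\mu(s|h)/p(h|s)$.

\begin{definition}
If $s,t\in S(h)$ and $q_h(s),q_h(t)$ are not both zero, the \textbf{discounted
odds ratio} of $s$ to $t$ at $h$ is
\begin{equation*}
o(s,t|h)=q_h(s)/q_h(t)\in[0,\infty].
\end{equation*}
A \textbf{generalized odds ratio} (GOR) from $s_0$ to $s_n$ is a product
\begin{equation*}
o(s_0,s_1|h_1)\,o(s_1,s_2|h_2)\cdots o(s_{n-1},s_n|h_n)
\end{equation*}
whose factors do not include both $0$ and $\infty$. States and contingencies may
repeat. The belief system is \textbf{completely coherent} if any two GORs with
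the same initial state and the same final state have the same value.
\end{definition}

Two facts are immediate from this definition. First, a GOR is finite exactly
when all its factors are, so finite GORs can be concatenated. Second, reading a
GOR backwards gives a GOR with the reciprocal value, where $1/0=\infty$ and
$1/\infty=0$.

\begin{example}
Let $\hat\mu$ be uniform on $S(h)$ at each $h$. Then
\begin{equation*}
o(B,C|a)\,o(C,A|b)\,o(A,B|c)=\tfrac12\cdot\tfrac12\cdot\tfrac12\neq 1=o(B,B|a),
\end{equation*}
so $\hat\mu$ is not completely coherent. Let $\mu$ instead be given by
$\mu(B|a)=\mu(A|b)=1$ and $\mu(A|c)=\mu(B|c)=1/2$. Now $o(A,B|c)=1/2$ and
$o(C,B|a)=o(C,A|b)=0$, and $\mu$ is completely coherent.\hfill$\triangle$
\end{example}

\section{Dutch books and acceptance}

A \textbf{system of gambles} $g$ offers, at each $h$, a payoff function
$g(\cdot|h):\cS\to\mathbb{R}$. The agent's objective expected payoff in state
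$s$ is
\begin{equation}
G(s)=\sum_{h\in\cH}p(h|s)\,g(s|h). \label{eq:G}
\end{equation}

\begin{definition}
The system $g$ is a \textbf{Dutch book} if $G\leq0$ in every state and $G<0$ in
at least one. The agent \textbf{accepts} $g$ if, at each $h$, either
$g(\cdot|h)$ is identically zero or $\sum_s\mu(s|h)g(s|h)>0$. He can be
\textbf{Dutch-booked} if he accepts some Dutch book.
\end{definition}

\section{The Dutch-book theorem}

\begin{theorem}[Catonini and Lanzani]\label{th:main}
For every belief system $\mu$, these three conditions are equivalent:
\begin{enumerate}
\item $\mu$ is completely coherent;
\item $\mu$ is completely consistent;
\item an agent with beliefs $\mu$ cannot be Dutch-booked.
\end{enumerate}
\end{theorem}

The running example previews the two constructions in the proof.

\begin{example}
Under $\mu$, states $A$ and $B$ have finite odds against two states, themselves
included, and $C$ has finite odds against all three. So $C$ goes to the second
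level. The sums of the odds are $1+\frac12$ for $A$ and $2+1$ for $B$, which
gives the LCPS $\big((\frac13,\frac23,0),(0,0,1)\big)$. Its updates are indeed
the beliefs $\mu$.

Under $\hat\mu$, follow the chain $B,C,A,B$ and offer
\begin{align*}
g(B|a)&=-81, & g(C|b)&=-54, & g(A|c)&=-36,\\
g(C|a)&=108, & g(A|b)&=72, & g(B|c)&=48,
\end{align*}
with all other payoffs zero. The agent accepts. In objective expectation, the
prize of each bet cancels the loss of the next, so $G(C)=G(A)=0$. What remains
is $G(B)=16-54<0$.\hfill$\triangle$
\end{example}

\bigskip

\noindent\textbf{Proof of Theorem \ref{th:main}.}

$\mathbf{1\Rightarrow2)}$ Let $R(s)$ consist of $s$ and all $t$ such that there
is a finite GOR from $s$ to $t$. Call its value $O(s,t)$, and set $O(s,s)=1$.
Coherence makes this unambiguous; in particular, a GOR from $s$ to $s$ equals
its own reciprocal and hence is $1$. Define
\begin{equation*}
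k(s)=|R(s)|,\qquad w(s)=\sum_{t\in R(s)}O(s,t)\geq1.
\end{equation*}
Group the states by their value of $k$, list the groups in increasing order of
$k$, and let $\mu^m$ be $w$ normalized on the $m$th group. This is an LCPS.

Fix $h$, and take any $u$ with $\mu(u|h)>0$. For each $s\in S(h)$, the ratio
$o(s,u|h)$ is finite and can be placed in front of any finite GOR from $u$.
Hence
\begin{equation}
R(u)\subseteq R(s)\quad\text{and}\quad O(s,t)=o(s,u|h)\,O(u,t)
\quad\forall t\in R(u). \label{eq:key}
\end{equation}
Thus every state in the support of $\mu(\cdot|h)$ minimizes $k$ on $S(h)$. In
other words, this support lies in the first group that meets $S(h)$, say the
group $P$ that carries $\mu^m$. If $s\in P\cap S(h)$, then $k(s)=k(u)$, so
$R(s)=R(u)$. Summing (\ref{eq:key}) over $t$ gives $w(s)=o(s,u|h)\,w(u)$, that
is,
\begin{equation*}
p(h|s)\,w(s)=\frac{w(u)}{q_h(u)}\,\mu(s|h).
\end{equation*}
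This is (\ref{eq:bayes}) on $P\cap S(h)$. Elsewhere both sides of
(\ref{eq:bayes}) are zero.

\bigskip

$\mathbf{2\Rightarrow3)}$ Let the agent accept $g$, and let $N$ be the set of
contingencies where $g(\cdot|h)$ is not identically zero. If $N$ is empty, then
$G=0$. Otherwise, let $\mu^m$ be the first measure in the LCPS such that
$\mu^m(S(h))>0$ for some $h\in N$. With this one measure, (\ref{eq:bayes}) holds
at every $h\in N$: with $c_h>0$ if $\mu^m(S(h))>0$, by the minimality of $m$,
and with $c_h=0$ if not. Therefore
\begin{equation*}
\sum_{s}\mu^m(s)\,G(s)=\sum_{h\in N}c_h\sum_s\mu(s|h)\,g(s|h)>0,
\end{equation*}
so $G$ is positive in some state. In neither case is $g$ a Dutch book.

\bigskip

$\mathbf{3\Rightarrow1)}$ Suppose two GORs with the same endpoints have
different values. The smaller one followed by the reverse of the larger is a GOR
\begin{equation}
r=o_1\cdots o_n<1,\qquad o_i=o(s_{i-1},s_i|h_i)<\infty,\qquad s_n=s_0.
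\label{eq:loop}
\end{equation}
Put $x_0=1$ and $x_i=(o_1+\varepsilon)\cdots(o_i+\varepsilon)$, with
$\varepsilon>0$ so small that $x_n<1$. Write $\one_s$ for the indicator of state
$s$, and define
\begin{equation}
\gamma_i=\frac{x_i}{p(h_i|s_i)}\,\one_{s_i}
-\frac{x_{i-1}}{p(h_i|s_{i-1})}\,\one_{s_{i-1}},\qquad
g(\cdot|h)=\sum_{i:\,h_i=h}\gamma_i. \label{eq:bets}
\end{equation}
Since $o_i$ is finite, $q_{h_i}(s_i)>0$, and the expectation of $\gamma_i$ under
$\mu(\cdot|h_i)$ is
\begin{equation*}
q_{h_i}(s_i)\,(x_i-o_i\,x_{i-1})=q_{h_i}(s_i)\,\varepsilon\,x_{i-1}>0.
\end{equation*}
So the agent accepts $g$. It is a Dutch book because
\begin{equation*}
G=\sum_{i=1}^n\big(x_i\one_{s_i}-x_{i-1}\one_{s_{i-1}}\big)=(x_n-1)\,\one_{s_0}.
\tag*{$\blacksquare$}
\end{equation*}

\subsection{Robustness to errors in the bookmaker's model}

CL derive $3\Rightarrow1$ from a quantitative result that allows the bookmaker's
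likelihoods to be slightly wrong. The proof above does not need that result, but
it yields it with little extra work. For $\beta>1$, call a Dutch book
\textbf{$\beta$-robust} if it remains a Dutch book whenever $p$ is replaced in
(\ref{eq:G}) by a likelihood $\hat p$ such that
\begin{equation}
\frac{\hat p(h|s)}{p(h|s)}<\beta\,\frac{\hat p(h'|s)}{p(h'|s)}
\qquad\forall h,h'\in\cH,\ \forall s\in S(h)\cap S(h'). \label{eq:near}
\end{equation}

\begin{proposition}\label{pr:robust}
Suppose some GOR from a state to itself has $n$ factors and value $r<1$. For
every $\beta>1$ with $\beta^nr<1$, the agent accepts a $\beta$-robust Dutch
book.
\end{proposition}

The choice $\beta=r^{-1/n}-\delta$, for small $\delta>0$, gives CL's Proposition
1. Here the states of the GOR need not be distinct, and when $r=0$ every
$\beta>1$ is attainable. The proof is in the Appendix.

\section{Conclusion}

Both certificates in the theorem can be read directly from the odds ratios. If
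the ratios agree, counting and adding them gives the lexicographic prior. If
they disagree, the slightly inflated partial products along a closed chain give
the stakes of a Dutch book.

\appendix

\section{Appendix}

\textbf{Proof of Proposition \ref{pr:robust}.} Write the GOR as in
(\ref{eq:loop}). Put $x_0=1$ and $x_i=\beta(o_i+\varepsilon)\,x_{i-1}$, with
$\varepsilon>0$ so small that $x_n<1$. Define $g$ by (\ref{eq:bets}), but divide
the first term of each $\gamma_i$ by $\beta$. The subjective expectation of
$\gamma_i$ is again $q_{h_i}(s_i)\,\varepsilon\,x_{i-1}>0$, so the agent accepts
$g$.

Let $\hat p$ satisfy (\ref{eq:near}), as $p$ itself does, and write
$\lambda(h,s)=\hat p(h|s)/p(h|s)$ for $s\in S(h)$. Set $h_{n+1}=h_1$, $y_i=x_i$
for $i<n$, and $y_n=1$, so that $y_i\geq x_i>0$ for $i=1,\dots,n$. Pair the
prize of each bet with the loss of the next, and the last prize with the first
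loss. The expected payoff under $\hat p$, as a function of the state, is then
\begin{equation*}
\sum_{i=1}^n\Big[\lambda(h_i,s_i)\,\frac{x_i}{\beta}
-\lambda(h_{i+1},s_i)\,y_i\Big]\one_{s_i}.
\end{equation*}
Every bracket is negative by (\ref{eq:near}). Hence the payoff is negative at
$s_1,\dots,s_n$ and zero at all other states.\hfill$\blacksquare$

\end{document}
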